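\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\Hp}{\mathbb H^+}

\title[The subordination function and the operator order]{An elementary proof
of the Julia-Carath\'eodory estimate for operator-valued subordination functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belinschi proved that the map which defines the subordination function of an
operator-valued free convolution semigroup satisfies a Julia-Carath\'eodory
condition at suitable selfadjoint boundary values of that function. His proof
realizes noncommutative horodiscs as limits of hyperbolic balls. This note
deduces the theorem in a few lines from the fact that inversion reverses the
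order of positive operators. The argument gives a sharp operator inequality,
holds in any unital C${}^*$-algebra, and needs only positivity in place of
complete positivity. We also give short proofs of the accompanying results on
the operator-valued version of Biane's graph and on the derivative of the
subordination function.
\end{abstract}

\maketitle

\section{Introduction}

Biane's study \cite{Biane} of the free convolution with a semicircular law
rests on a description of the range of a subordination function $\omega$. This
function solves an equation of the form
$\omega(z)=z+\int(x-\omega(z))^{-1}\,d\rho(x)$, where $\rho$ is a finite
positive measure on $\mathbb R$. Taking imaginary parts shows that
$\int|x-w|^{-2}\,d\rho(x)\le1$ for all $w$ in the range of $\omega$. By Fatou's
lemma, the inequality persists at any real limit point of the range, and there
it bounds the Julia-Carath\'eodory derivative of
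$w\mapsto\int(x-w)^{-1}\,d\rho(x)$.

Free convolution powers of operator-valued distributions, and their
subordination functions, were constructed in \cite{ABFN}. Belinschi \cite{B1}
extended parts of Biane's analysis to this setting. His main theorem
\cite[Theorem 4.2]{B1} is the counterpart of the boundary estimate above. Its
proof starts from the noncommutative Schwarz-Pick inequality and the estimates
on hyperbolic balls of \cite{B2}. It then compares upper and lower limits of
sequences of balls with horodiscs, and follows these sets under a sequence of
self-maps of the upper half-plane. We know of no other proof of this theorem.
The closest alternative method is that of McCarthy and Pascoe \cite{MP}, who
obtain a Julia inequality for functions of tuples of matrices from Hilbert
space models and weak limits of model vectors.

We show that the scalar argument can be carried out directly. After rescaling,
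the imaginary part of a resolvent is the inverse of a positive operator. These
inverses may blow up at the boundary, but the operators being inverted converge
in norm. Comparing them first and inverting afterwards takes the place of
Fatou's lemma. No hyperbolic geometry, matrix amplification, Hilbert space
model or compactness argument is involved.

Section 2 fixes the notation and recalls the standard facts we use. Section 3
treats the graph property \cite[Proposition 3.1, Corollary 3.3]{B1}, and
Section 4 the results on derivatives. The main theorem is Theorem \ref{main}.
Its proof uses only formulas \eqref{imh} and \eqref{imomega}, and may be read
immediately after them.

\section{Resolvents, subordination and fixed points}

\subsection{Resolvents and their imaginary parts}
Throughout, $\B\subseteq\A$ is a unital inclusion of C${}^*$-algebras,
$\X=\X^*\in\A$, ${\bf a}={\bf a}^*\in\B$, and $\eta\colon\A\to\B$ is a positive
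linear map. In particular, $\eta$ is bounded and preserves adjoints. In
\cite{B1}, $\A$ is the C${}^*$-completion of $\B\langle\X\rangle$ and $\eta$ is
completely positive.

We write $t>0$ if $t$ is positive and invertible, and recall that $0<s\le t$
implies $t^{-1}\le s^{-1}$. We let $\Re w=(w+w^*)/2$, $\Im w=(w-w^*)/2i$,
$\B^{sa}=\{w\in\B\colon w=w^*\}$ and $\Hp(\B)=\{w\in\B\colon\Im w>0\}$.

If $x=x^*$ and $t>0$ in $\A$, then
$x-it=t^{1/2}(t^{-1/2}xt^{-1/2}-i)t^{1/2}$ has an inverse $R$, and
$\|R\|\le\|t^{-1}\|$. Since $R-R^*=2iRtR^*=2iR^*tR$ and
$(x+it)t^{-1}(x-it)=xt^{-1}x+t$, we have the familiar identities
\begin{equation}\label{res}
\Im R=RtR^*=R^*tR=(xt^{-1}x+t)^{-1}.
\end{equation}
Thus the function
$$
h(w)=\eta\left[(\X-w)^{-1}\right],\qquad w\in\Hp(\B)\cup(-\Hp(\B)),
$$
is well defined and analytic. It satisfies $h(w^*)=h(w)^*$,
$\|h(w)\|\le\|\eta\|\|(\Im w)^{-1}\|$, and
\begin{equation}\label{imh}
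\Im h(s+it)=\eta\left[\left((\X-s)t^{-1}(\X-s)+t\right)^{-1}\right]\ge0,
\qquad s=s^*,\ t>0.
\end{equation}

\subsection{The subordination function}
The object of our study is the solution $\omega\colon\Hp(\B)\to\Hp(\B)$ of
\begin{equation}\label{sub}
\omega(b)=b+{\bf a}+h(\omega(b)).
\end{equation}
For suitable $\eta$ and ${\bf a}$, it is the subordination function of a free
convolution power, or of a free convolution with an operator-valued
semicircular distribution; see \cite{ABFN} and \cite[Section 2]{B1}. We shall
not need this interpretation. The imaginary part of \eqref{sub} reads
\begin{equation}\label{imomega}
\Im h(\omega(b))=\Im\omega(b)-\Im b\le\Im\omega(b).
\end{equation}

\subsection{Fixed points of analytic maps}
The following theorem of Earle and Hamilton \cite{EH} (see also \cite{Harris})
was applied to equations of this kind in \cite{HRS}, and later in
\cite{ABFN,B1}.

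\begin{thm}\label{EH}
Let $\mathcal D$ be a nonempty, bounded, connected open subset of a complex
Banach space. If $f\colon\mathcal D\to\mathcal D$ is analytic and
$f(\mathcal D)$ is at positive distance from the complement of $\mathcal D$,
then $f$ has a unique fixed point, and every orbit of $f$ converges to it in
norm.
\end{thm}

Suppose that $f\colon\mathcal U\times\mathcal D\to\mathcal D$ is analytic, with
$\mathcal U$ open in a complex Banach space, and that each $f(u,\cdot)$ is as in
the theorem. It is well known that \emph{the fixed point is then analytic in
$u$}. Indeed, the iterates of a given point of $\mathcal D$ are uniformly
bounded analytic functions of $u$ which converge pointwise. By dominated
convergence, their limit satisfies Cauchy's formula on small discs in complex
lines, and a bounded function which is analytic along complex lines is
analytic.

For completeness, we recall why \eqref{sub} has exactly one solution in
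$\Hp(\B)$ \cite[Theorem 8.4]{ABFN}. If $\Im b\ge2\delta1>0$ and
$N>\|b+{\bf a}\|+\|\eta\|/\delta$, then Theorem \ref{EH} applies to
$w\mapsto b+{\bf a}+h(w)$ on $\{w\colon\Im w>\delta1,\ \|w\|<N\}$. Any solution
$w\in\Hp(\B)$ satisfies $\Im w\ge\Im b$, and therefore lies in this set.

\section{The image of $\B^{sa}+iq$ under $\omega$ is an analytic graph}

The next proposition contains \cite[Proposition 3.1]{B1}. As there, existence
comes from Theorem \ref{EH}. The difference is that we complexify both
variables at once, so that the same application of the theorem also gives
analyticity.

\begin{prop}\label{graph}
Fix $q>0$ in $\B$. For each $u\in\B^{sa}$, the equation
\begin{equation}\label{v}
v=q+\eta\left[\left((\X-u)v^{-1}(\X-u)+v\right)^{-1}\right]
\end{equation}
has a unique solution $v=v_q(u)>0$, and
$\|v_q(u)\|\le\|q\|+\|\eta\|\|q^{-1}\|$. The map $v_q$ extends analytically to
$\mathcal U=\{u\in\B\colon-q/3<\Im u<q/3\}$.
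\end{prop}

\begin{proof}
Let $M=\|q\|+3\|\eta\|\|q^{-1}\|$ and
$\mathcal D=\{v\in\B\colon\Re v>2q/3,\ \|v\|<M+1\}$. On
$\mathcal U\times\mathcal D$ we have $\Im(u+iv)>q/3$ and $\Im(u-iv)<-q/3$.
Hence
$$
g(u,v)=q+\frac{h(u+iv)-h(u-iv)}{2i}
$$
is analytic there, with $\Re g\ge q$ and $\|g\|\le M$. By Theorem \ref{EH} and
the paragraph following it, $g(u,\cdot)$ has a unique fixed point
$v_q(u)\in\mathcal D$, which is analytic in $u\in\mathcal U$.

If $u=u^*$ and $v>0$, then $g(u,v)=q+\Im h(u+iv)$ is the right-hand side of
\eqref{v}. So the orbit of $q$ consists of selfadjoint elements $\ge q$, and
its limit $v_q(u)\ge q$ solves \eqref{v}. Finally, any solution $v>0$ of
\eqref{v} satisfies $v\ge q$, hence $\|v\|\le\|q\|+\|\eta\|\|q^{-1}\|$. It thus
belongs to $\mathcal D$ and equals $v_q(u)$.
\end{proof}

\begin{cor}
For each $q>0$, we have $\omega(\B^{sa}+iq)=\{u+iv_q(u)\colon u\in\B^{sa}\}$,
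and $r\mapsto\Re\omega(r+iq)$ is a bijection of $\B^{sa}$. For each
$u\in\B^{sa}$, the map $q\mapsto v_q(u)$ is injective.
\end{cor}

\begin{proof}
Let $H(w)=w-{\bf a}-h(w)$. By uniqueness in \eqref{sub}, the relations
$w=\omega(b)$ and $H(w)=b$ are equivalent for $b,w\in\Hp(\B)$. So $\omega$ maps
$\B^{sa}+iq$ bijectively onto $\{w\in\Hp(\B)\colon\Im H(w)=q\}$. The condition
$\Im H(u+iv)=q$ is \eqref{v}, so this set is the graph of $v_q$, which $\Re$
maps bijectively onto $\B^{sa}$. The last claim follows from
$q=\Im H(u+iv_q(u))$.
\end{proof}

\section{Derivatives of $\omega$ and $h$}

\subsection{The spectrum of the difference quotient}
If $\eta$ is $2$-positive, then Section 2 applies to $M_2(\B)\subseteq M_2(\A)$,
$\X\otimes1_2$, ${\bf a}\otimes1_2$ and $\eta\otimes{\rm Id}_2$, and yields a
function $\omega^{[2]}$. For $b_1,b_2\in\Hp(\B)$, the linear map
$\Delta\omega(b_1,b_2)$ on $\B$ sends each sufficiently small $c$ to the
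$(1,2)$ entry of
$\omega^{[2]}\left(\begin{smallmatrix}b_1&c\\0&b_2\end{smallmatrix}\right)$.

The following is \cite[Proposition 4.1]{B1}. The weighted norm in our proof is
the one used in \cite[Proposition 3.1]{B2}. Bounding a spectral radius through
the imaginary part of the equation is a standard device for the matrix Dyson
equation \cite{AEK}.

\begin{prop}
If $\eta$ is $2$-positive and $b_1,b_2\in\Hp(\B)$, then the spectrum of
$\Delta\omega(b_1,b_2)$ lies in $\{z\in\mathbb C\colon\Re z>1/2\}$.
\end{prop}

\begin{proof}
Put $w_j=\omega(b_j)$, $t_j=\Im w_j$, $R_j=(\X-w_j)^{-1}$ and
$T(d)=\eta[R_1dR_2]$. As $\Im b_j>0$, \eqref{imomega} gives $\theta\in(0,1)$
such that $\Im h(w_j)\le\theta t_j$ for $j=1,2$. Give $\B$ the equivalent norm
$\|d\|_0=\|t_1^{-1/2}dt_2^{-1/2}\|$. Then $\|d\|_0\le1$ if and only if
$\left(\begin{smallmatrix}t_1&d\\d^*&t_2\end{smallmatrix}\right)\ge0$
\cite[Lemma 3.1]{Paulsen}. Multiply such a matrix by $R_1\oplus R_2^*$ on the
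left and by its adjoint on the right, and apply $\eta\otimes{\rm Id}_2$. By
\eqref{res},
$$
0\le\begin{pmatrix}\Im h(w_1)&T(d)\\T(d)^*&\Im h(w_2)\end{pmatrix}
\le\begin{pmatrix}\theta t_1&T(d)\\T(d)^*&\theta t_2\end{pmatrix}.
$$
Hence $\|T(d)\|_0\le\theta$, and the spectral radius of $T$ is at most
$\theta$.

For small $c$ and $d=({\rm Id}-T)^{-1}(c)$, the matrix
$\left(\begin{smallmatrix}w_1&d\\0&w_2\end{smallmatrix}\right)$ lies in
$\Hp(M_2(\B))$. It solves the equation defining
$\omega^{[2]}\left(\begin{smallmatrix}b_1&c\\0&b_2\end{smallmatrix}\right)$,
whose diagonal entries are \eqref{sub} and whose $(1,2)$ entry is $d=c+T(d)$.
By uniqueness, $\Delta\omega(b_1,b_2)=({\rm Id}-T)^{-1}$. It remains to note
that $z\mapsto(1-z)^{-1}$ maps the open unit disc onto $\{\Re z>1/2\}$.
\end{proof}

\subsection{The Julia-Carath\'eodory estimate}
We come to the main theorem. The statement of \cite[Theorem 4.2]{B1} is its
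last assertion, in the case where $\B$ is a von Neumann algebra, $\eta$ is
completely positive, and $b_n=\alpha+iy_nv$ with $\alpha=\alpha^*$, $v>0$ and
$0<y_n\to0$. The point $p$ is denoted there by $\omega(\alpha)$.

\begin{thm}\label{main}
Let $\{b_n\}_{n\in\mathbb N}\subset\Hp(\B)$ be such that the norm limits
$$
p=\lim_{n\to\infty}\omega(b_n),\qquad
\ell=\lim_{n\to\infty}\frac{\Im\omega(b_n)}{\|\Im\omega(b_n)\|}
$$
exist, with $p=p^*$ and $\ell>0$. Then for all $u>0$ in $\B$ and all
$y\in(0,+\infty)$,
\begin{equation}\label{julia}
\frac{\Im h(p+iyu)}{y}\le\kappa\ell,\qquad\text{where }
\kappa=\|\ell^{-1/2}u\ell^{-1/2}\|.
\end{equation}
In particular, every state $\varphi$ on $\B$ satisfies
$$
\liminf_{\mathbb C^+\ni z\to0}
\frac{\varphi\left(\Im\eta\left[(\X-p-zu)^{-1}\right]\right)}{\Im z}
\le\kappa<+\infty.
$$
\end{thm}

\begin{proof}
Write $\omega(b_n)=p_n+i\varepsilon_n\ell_n$, where $p_n=\Re\omega(b_n)$ and
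$\varepsilon_n=\|\Im\omega(b_n)\|$. Then $p_n\to p$, $\varepsilon_n\to0$ and
$\ell_n\to\ell$. Fix $u$ and $y$, and consider the strictly positive operators
$$
D_n=(\X-p_n)\ell_n^{-1}(\X-p_n)+\varepsilon_n^2\ell_n,\qquad
D=(\X-p)u^{-1}(\X-p)+y^2u.
$$
Since $u\le\kappa\ell$, we have $\ell^{-1}\le\kappa u^{-1}$. Therefore, in
norm,
$$
\lim_{n\to\infty}D_n=(\X-p)\ell^{-1}(\X-p)\le\kappa D-\kappa y^2u.
$$
As $\kappa y^2u>0$, for all large $n$ we have $D_n\le\kappa D$, that is,
$D^{-1}\le\kappa D_n^{-1}$. Now \eqref{imh}, the positivity of $\eta$ and
\eqref{imomega} give
$$
\frac{\Im h(p+iyu)}{y}=\eta\left[D^{-1}\right]
\le\kappa\,\eta\left[D_n^{-1}\right]
=\kappa\,\frac{\Im h(\omega(b_n))}{\varepsilon_n}\le\kappa\ell_n.
$$
Letting $n\to\infty$ proves \eqref{julia}. For the last assertion, take $z=iy$
and note that $\varphi(\ell)\le\|\ell\|=1$.
\end{proof}

\begin{remark}\
\begin{enumerate}
\item The bound \eqref{julia} is sharp. Take $\A=\B=\mathbb C$,
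$\X={\bf a}=0$ and $\eta={\rm Id}$, so that $\omega(b)+\omega(b)^{-1}=b$. If
$b_n\to2$, then $p=\ell=1$ and $\kappa=u$. The left-hand side of \eqref{julia}
is $u/(1+y^2u^2)$, which tends to $u$ as $y\downarrow0$.

\item The convergence of $\ell_n$ can be replaced by the weaker hypothesis that
$\ell_n\ge\delta1$ for some $\delta>0$ and all large $n$. Put
$\kappa=\|u\|/\delta$. Then
$D_n\le\delta^{-1}(\X-p_n)^2+\varepsilon_n^21$, and the right-hand side
converges to $\delta^{-1}(\X-p)^2\le\kappa D-\kappa y^2u$. The same proof gives
$y^{-1}\Im h(p+iyu)\le\kappa\ell_n\le\kappa1$ for large $n$.
\end{enumerate}
\end{remark}

In \cite[Corollary 4.3]{B1}, the existence of a boundary derivative is deduced
from the theorem by means of the noncommutative Julia-Wolff-Carath\'eodory
theorem of \cite{B2}, which provides pointwise limits in the weak operator
topology. The spectral theorem is enough for this step. The argument is in the
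spirit of the convergence of model vectors in \cite{MP}.

\begin{cor}
In the setting of Theorem \ref{main}, suppose that $\B$ is a von Neumann
algebra acting on $\mathcal H$ and that $\eta$ is completely positive. For each
$u>0$, the weak operator limits
$$
L_u(c)=\lim_{y\downarrow0}h'(p+iyu)(c),\qquad c\in\B,
$$
exist and define a bounded, completely positive map $L_u$ on $\B$. Moreover,
$L_\ell(\ell)\le\ell$, so that $\|L_\ell(\ell)\|\le1$.
\end{cor}

\begin{proof}
By Stinespring's theorem \cite[Theorem 4.1]{Paulsen}, $\eta=V^*\pi(\cdot)V$ for
a unital $*$-representation $\pi$ of $\A$ and a bounded operator $V$. Let
$S=\pi(u^{-1/2}(\X-p)u^{-1/2})$. For real $y\neq0$, put
$R_y=(\X-p-iyu)^{-1}$ and
$$
K_y=\pi(u^{1/2}R_y)V=(S-iy)^{-1}\pi(u^{-1/2})V.
$$
By \eqref{res} and \eqref{julia}, $K_y^*K_y=\eta[R_y^*uR_y]\le\kappa\ell$ for
$y>0$. Fix $\xi\in\mathcal H$, and let $\rho$ be the spectral measure of $S$ at
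the vector $\pi(u^{-1/2})V\xi$. Then
$\int(t^2+y^2)^{-1}\,d\rho(t)\le\kappa\langle\ell\xi,\xi\rangle$ for all $y>0$.
By monotone convergence, $\rho(\{0\})=0$ and $t^{-1}\in L^2(\rho)$. By
dominated convergence, $(t-iy)^{-1}\to t^{-1}$ in $L^2(\rho)$ as $y\to0$ from
either side. So $K_y$ has a two-sided strong limit $K$, and
$K^*K\le\kappa\ell$. Since $R_{-y}^*=R_y$,
\begin{align*}
h'(p+iyu)(c)=\eta[R_ycR_y]&=K_{-y}^*\pi(u^{-1/2}cu^{-1/2})K_y\\
&\longrightarrow K^*\pi(u^{-1/2}cu^{-1/2})K
\end{align*}
in the weak operator topology. The limit lies in $\B$, is bounded and
completely positive as a function of $c$, and equals $K^*K\le\kappa\ell$ at
$c=u$. When $u=\ell$, we have $\kappa=1$.
\end{proof}

\end{document}
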